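\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Weighted Means and Santal\'o's Theorem]{Weighted Means, Cremona
Convexity,\\ and Transversals to Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Goodman, Holmsen, Pollack, Ranestad, and Sottile showed that the ascending
 lines meeting a box in $\R^d$ form a convex set in Cremona coordinates.
 We prove this by writing down a single point, a coordinatewise weighted mean.
 Santal\'o's Helly-type theorems for lines and for hyperplanes then have a
 common short proof, which quotes no result from convexity.
 We also correct the convexity statement for weakly ascending lines, and show
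 that $k$-flat transversals to boxes have no Helly number when $1<k<d{-}1$.
\end{abstract}

\maketitle

\section*{Introduction}
By Helly's theorem~\cite{He}, a collection of compact convex sets in $\R^d$
with empty intersection contains at most $d{+}1$ sets whose intersection is
already empty.
Santal\'o~\cite{Sa} found that no such bound exists when common points are
replaced by line transversals, but that one does exist for boxes.
Here a {\it box} is a product $[a_1,b_1]\times\dotsb\times[a_d,b_d]$ with
$a_i\leq b_i$, and collections may be infinite.

\begin{thm}[Santal\'o]\label{T:Santalo}
 A collection of boxes in $\R^d$ has a line transversal provided that each
 subcollection of at most $2^{d-1}(2d{-}1)$ boxes has one.
\end{thm}

Goodman, Holmsen, Pollack, Ranestad, and Sottile~\cite{GHPRS} traced this to a
convexity property of lines.
Call a line {\it weakly ascending} if it has a direction vector $v$ with all
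$v_i\geq 0$, and {\it ascending} if it has one with all $v_i>0$.
Its {\it support} is $\{i\mid v_i\neq 0\}$.
Within a given class of lines, the transversals to a collection of boxes make
up a {\it frame-convex} set.
The convexity appears in the Cremona coordinates, which are recalled in
Section~\ref{S:Convexity}.

\begin{thm}[Goodman, Holmsen, Pollack, Ranestad, Sottile]\label{T:Convexity}
 Every frame-convex set of ascending lines is convex in Cremona coordinates.
 So is every frame-convex set of weakly ascending lines with a given support.
\end{thm}

Theorem~2 of~\cite{GHPRS} is stated for weakly ascending lines with no
condition on the support.
In that form it is false (Example~\ref{Ex:false}), and for $d\geq 3$ no other
choice of coordinates for the non-ascending lines repairs it
(Proposition~\ref{P:no_repair}).
The statement above is what the argument in~\cite{GHPRS} establishes.
The correction costs nothing in Theorem~\ref{T:Santalo} or in its local
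version for weakly ascending lines (Corollary~\ref{C:Local}), and we prove
both in full.

The proof in~\cite{GHPRS}, which is the simplest we know of in the literature,
first describes all the lines that meet a box.
It eliminates the parameter along the line from $2d$ inequalities and rewrites
the resulting comparison of a maximum with a minimum in Cremona coordinates.
Helly's theorem is then applied in each orthant of directions, and hyperplanes
are treated by a separate computation.
Colin de Verdi\`ere, Ginot, and Goaoc~\cite[\S6.2]{CGG} later recovered
Santal\'o's bound from a topological Helly theorem.

Our simplification is that no description of the lines meeting a box is
needed.
If two lines meet a box at $p$ and $p'$, then a line between them meets it at
\[
   \frac{wp+w'p'}{w+w'}\,,
\]
where $w$ and $w'$ are the suitably scaled reciprocals of the two direction
vectors, and all operations are coordinatewise.
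There is no elimination, and the corners of the box never appear.
The dimension of the flats plays no role either, so the same proof gives
Santal\'o's theorem for hyperplanes.

Several ingredients are old.
According to~\cite[Introduction and Remark~5]{GHPRS}, Santal\'o already took
convex combinations of the equations of lines and used Radon's
argument~\cite{Ra}, as we do.
Sorting lines by the signs of their directions is likewise taken from the
earlier proofs.
Linear programming methods for stabbing boxes are due to Amenta~\cite{Am} and
Megiddo~\cite{Me}, the latter also using reciprocal direction coordinates.
Our weighted mean expresses the Minkowski identity $wB+w'B=(w+w')B$ for a box
$B$; identities of this kind are used for quantitative Helly theorems
in~\cite{SXS}.

Section~\ref{S:Convexity} contains the entire proof of both theorems.
The other sections are complements.
Section~\ref{S:Weak} explains the condition on the support.
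Section~\ref{S:Flats} treats hyperplanes, and answers in the negative
Santal\'o's question, recorded as open in~\cite{GHPRS}, of whether
Theorem~\ref{T:Santalo} has an analogue for $k$-flats with $1<k<d{-}1$.

\section{Convexity for line transversals to boxes}\label{S:Convexity}

We multiply and divide vectors coordinatewise, and write $\Delta$ for the line
spanned by $(1,\dotsc,1)$.
If no coordinate of $v$ is zero, the line $x+\R v$ has
{\it Cremona coordinates} $(y,w)=(x/v,\,1/v)$, and it equals
\begin{equation}\label{E:line}
   \ell(y,w)\ =\ \{z\in\R^d\mid wz-y\in\Delta\}\,.
\end{equation}
This line does not change when $(y,w)$ is multiplied by a non-zero scalar, or
when an element of $\Delta$ is added to $y$.
For an index $i$ with $v_i=0$, the convention of~\cite{GHPRS} is
$(y_i,w_i)=(x_i,0)$.
A weakly ascending line has exactly one choice of $(x,v)$ for which
\begin{equation}\label{E:normal}
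   \textstyle\sum_i y_i\ =\ 0\qquad\mbox{and}\qquad\sum_i w_i\ =\ 1\,,
\end{equation}
and Theorem~\ref{T:Convexity} refers to these normalized coordinates.

\begin{lem}\label{L:mean}
 Let $B$ be a product of intervals, and suppose that $w_iw'_i>0$ for all $i$.
 If $\ell(y,w)$ and $\ell(y',w')$ meet $B$, then so does $\ell(y+y',w+w')$.
\end{lem}

\begin{proof}
 Let the lines meet $B$ at $p$ and $p'$, and set $q=(wp+w'p')/(w+w')$.
 Each $q_i$ lies between $p_i$ and $p'_i$, so $q\in B$, and
\[
   (w+w')q-(y+y')\ =\ (wp-y)+(w'p'-y')\ \in\ \Delta\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:Convexity}$]
 By the lemma, the pairs $(y,w)$ with $w$ positive whose line meets a given
 box form a convex cone.
 Intersecting these cones with each other and with the affine
 space~\eqref{E:normal} proves the first statement.
 A weakly ascending line with support $S$ meets a box exactly when it does so
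 after projection to $\R^S$, where it is ascending, and $a_i\leq y_i\leq b_i$
 for $i\notin S$.
 Both conditions are convex, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:Santalo}$]
 Suppose that the collection has no transversal.
 Then neither do the enlarged boxes $B+[-\delta,\delta]^d$, taken over all $B$
 in the collection and all $\delta>0$.
 The lines meeting a box form a compact set, so finitely many enlarged boxes
 already have no transversal.
 Among their interiors, choose a minimal family $U_1,\dotsc,U_n$ with no
 transversal.
 Each $U_i$ contains an original box, so $n>2^{d-1}(2d{-}1)$.

 For each $j$, take a line $\ell_j$ meeting every $U_i$ with $i\neq j$.
 As the $U_i$ are open, we may tilt $\ell_j$ so that its direction has no zero
 coordinate.
 Give it Cremona coordinates $c_j=(y,w)$ with $y_1=0$ and $w_1>0$.
 There are $2^{d-1}$ possible sign patterns for $w$, so some $2d$ of the
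 vectors $c_j$ share one.
 These lie in a vector space of dimension $2d{-}1$, and a linear dependence
 among them can be written as
\[
   \sum_{j\in I}\lambda_jc_j\ =\ \sum_{j\in J}\lambda_jc_j\,,
   \qquad I\cap J=\emptyset\,,\quad \lambda_j>0\,.
\]
 Neither side is empty, since every $w_1$ is positive.
 By Lemma~\ref{L:mean}, the line with these coordinates meets $U_i$ whenever
 $i\notin I$, and also whenever $i\notin J$.
 It therefore meets every $U_i$, a contradiction.
\end{proof}

The same argument gives the local version~\cite[Corollary~4$'$]{GHPRS}, which
we state for one closed orthant of directions; the others follow by
reflection.

\begin{cor}\label{C:Local}
 A collection of boxes in $\R^d$ has a weakly ascending line transversal
 provided that each subcollection of at most $2d{-}1$ boxes has one.
\end{cor}

\begin{proof}
 Admit only weakly ascending transversals in the preceding proof.
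 Such lines form a closed set, and each can be tilted to an ascending line.
 Only one sign pattern occurs, so $n>2d{-}1$ suffices.
\end{proof}

\begin{rem}
 For a finite collection, omitting the enlargement and the tilt proves
 Corollary~\ref{C:Local} with `ascending' in place of `weakly ascending'.
 That variant fails for infinite collections, such as the origin together with
 the segments $\{1\}\times[0,1/m]$ for $m=1,2,\dotsc$.
\end{rem}

\section{The Cremona coordinates of lines with different supports}\label{S:Weak}

We show that the support cannot be left free in Theorem~\ref{T:Convexity}.

\begin{ex}\label{Ex:false}
 The lines through the origin of $\R^2$ with directions $(1,0)$ and $(1,1)$
 both meet the box $[1,2]\times[0,1]$.
 They have $y=0$, with $w=(1,0)$ and $w=(\frac12,\frac12)$ respectively.
 The midpoint has $y=0$ and $w=(\frac34,\frac14)$.
 It represents the line $z_2=3z_1$, which misses the box.
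 Appending zero coordinates gives an example in every dimension $d\geq 2$.
\end{ex}

One might blame the convention adopted when $v_i=0$, but beyond the plane
every convention fails.

\begin{prop}\label{P:no_repair}
 For $d\geq 3$, the normalized Cremona coordinates of ascending lines have no
 injective extension to all weakly ascending lines under which every
 frame-convex set has a convex image.
\end{prop}

\begin{proof}
 Fix $c>0$.
 The lines through the origin that meet $\{c\}\times\{1\}^{d-2}\times[0,1]$
 form a frame-convex set, and their directions are $(c,1,\dotsc,1,s)$ with
 $0\leq s\leq 1$.
 Those with $s>0$ have $y=0$ and $w$ proportional to $(s/c,s,\dotsc,s,1)$.
 Their coordinates fill a half-open segment whose missing endpoint is
 $(0,e_d)$, where $e_1,\dotsc,e_d$ is the standard basis.
 A half-open segment together with one further point is convex only if that
 point is the missing endpoint.
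 Hence the line with $s=0$ must be sent to $(0,e_d)$.
 But different values of $c$ give different such lines.
\end{proof}

\section{Transversal theorems for affine subspaces}\label{S:Flats}

The proof of Lemma~\ref{L:mean} applies to any linear subspace in place of
$\Delta$.
Fix a subspace $L\subset\R^d$ of dimension $k$, and call
$\{z\mid wz-y\in L\}$ an {\it $L$-flat} whenever $w$ has no zero coordinate.
Let $X_L$ be the closure of the set of $L$-flats in the space of $k$-flats in
$\R^d$.

\begin{thm}\label{T:Flats}
 A collection of boxes in $\R^d$ has a transversal in $X_L$ provided that each
 subcollection of at most $2^{d-1}(2d{-}k)$ boxes has one.
\end{thm}

\begin{proof}
 Repeat the proof of Theorem~\ref{T:Santalo} with transversals in $X_L$,
 moving each $\ell_j$ to a nearby $L$-flat.
 Choose its coordinates with $y\in L^\perp$ and $w_1>0$.
 These lie in a vector space of dimension $2d{-}k$, and some $2d{-}k{+}1$ of
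 them share a sign pattern, which gives the required dependence.
\end{proof}

For $L=\{z\mid\sum_iz_i=0\}$, the $L$-flats are the hyperplanes
$\sum_iw_iz_i=c$ with all $w_i\neq0$, so $X_L$ contains every hyperplane.
This yields the second theorem of~\cite{Sa}.

\begin{cor}[Santal\'o]
 A collection of boxes in $\R^d$ has a hyperplane transversal provided that
 each subcollection of at most $2^{d-1}(d{+}1)$ boxes has one.
\end{cor}

The directions of $L$-flats depend on at most $d{-}1$ parameters, and those of
arbitrary $k$-flats on $k(d{-}k)$.
So when $1<k<d{-}1$, no $X_L$ contains all $k$-flats.
In that range there is in fact no theorem of Santal\'o's type.

\begin{prop}
 Let $1<k<d{-}1$ and $n\geq1$.
 There is a finite collection of boxes in $\R^d$ that has no $k$-flat
 transversal, although every $n$ of its members have one.
\end{prop}

\begin{proof}
 First let $k=2$ and $d=4$.
 Take the origin and the three segments
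\begin{align*}
  A_1\ &=\ \{(-s,1,0,1)\mid 2\leq s\leq 3\}\,,\\
  A_2\ &=\ \{(0,-t,1,1)\mid 1\leq t\leq 2\}\,,\\
  A_3\ &=\ \{(-1,1,-u,0)\mid 0\leq u\leq 1\}\,.
\end{align*}
 A $2$-flat through the origin that meets $A_1$ and $A_2$ is spanned by a
 point of each.
 Its points with $z_4=0$ are the multiples of $(-s,t{+}1,-1,0)$, so it meets
 $A_3$ exactly when $s=t{+}1$.
 The transversals to these four boxes are thus the flats
\[
  F_t\ =\ \Bigl\{z\ \Big|\ \nu_t\cdot(z_1,z_2,z_3)=0,\quad
                z_4=z_3-\frac{z_1}{t+1}\Bigr\}\,,\qquad 1\leq t\leq 2\,,
\]
 where $\nu_t=(1,\,t{+}1,\,t(t{+}1))$.

 The entries of $\nu_t$ are a basis of the polynomials in $t$ of degree at
 most $2$.
 Given $\tau$, we may therefore choose $a\in\R^3$ with
 $\nu_t\cdot a=n^{-2}-(t-\tau)^2$ for all $t$.
 Put $M=\max_i|a_i|$ and
\[
  B_\tau\ =\ [a_1,M]\times[a_2,M]\times[a_3,M]\times[-2M,2M]\,.
\]
 On $F_t$ the constraint on $z_4$ follows from the other three.
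 Since $\nu_t$ is positive, $F_t$ meets $B_\tau$ exactly when
 $\nu_t\cdot a\leq0$, that is, when $|t-\tau|\geq 1/n$.

 Add to our four boxes the $n{+}1$ boxes $B_\tau$ with $\tau=1+j/n$ for
 $j=0,\dotsc,n$.
 Every $t\in[1,2]$ is at distance less than $1/n$ from one of these $\tau$, so
 there is no transversal.
 Any $n$ of the boxes omit some $B_\tau$, and then $F_\tau$ meets them all.

 For general $k$ and $d$, place this collection in the first four coordinates
 of $\R^d$, and add the $k{-}2$ points $e_5,\dotsc,e_{k+2}$ as boxes.
 A $k$-flat meeting these points, the origin, $A_1$, and $A_2$ is the span of
 $e_5,\dotsc,e_{k+2}$ and a two-dimensional subspace $F\subset\R^4$.
 Such a span meets $\R^4$ exactly in $F$, so the argument above applies.
\end{proof}

\end{document}
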